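\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A Short Proof of the Comparison Theorem for BSDEs Driven by
$G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Hu, Ji, Peng and Song for
the equation
\begin{align*}
Y_t&=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg_{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s\\
&\quad-\int_t^TZ_sdB_s-(K_T-K_t),
\end{align*}
in which $B$ is a $G$-Brownian motion and $K$ is a decreasing $G$-martingale.
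One maximization gives a probability measure under which a violation of the
comparison at time $t$ is as large as possible and the troublesome
$G$-martingale is constant after $t$. Under this measure the problem is
classical.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Peng's $G$-expectation $\hE$ (see \cite{Peng}) is a time-consistent sublinear
expectation that models uncertain volatility. Hu, Ji, Peng and Song
\cite{HJPS1} solved BSDEs driven by the associated $G$-Brownian motion
($G$-BSDEs). In \cite{HJPS2} they proved the comparison theorem, on which they
then built a Feynman--Kac formula and a Girsanov transformation. This note is
about the comparison theorem, and we do not revisit those two applications.

Let $(Y^l,Z^l,K^l)$, $l=1,2$, be solutions, the first having the larger data.
The equation for $Y^2-Y^1$ contains $K^2-K^1$, which is in general neither
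monotone nor a $G$-martingale. The term $-K^1$ has the favourable sign, so the
difficulty is to dispose of $K^2$.

We know of two ways of doing this for $G$-BSDEs. The proof in \cite{HJPS2}
linearizes the generators up to an error $\varepsilon$ and solves the linear
equation in an extended $\tilde G$-expectation space; see also \cite{LP}. A
shorter proof applies It\^o's formula to $((Y^2-Y^1)^+)^2$ and then Gronwall's
inequality; see Tang \cite[Section 3]{Tang}, who credits the idea to He
\cite{He}. That proof assumes moments of order greater than two. For lower
moments one has to work with regularized powers, as in the estimates of
\cite[Section 3.1]{HJL}. Both ways depend on \cite[Lemma 3.4]{HJPS1}, which
says that the integral of a suitable nonnegative process against a decreasing
$G$-martingale is again a $G$-martingale. That lemma needs its own
approximation argument under $\hE$.

We remove $K^2$ instead of integrating against it. Recall that $\hE$ is the
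maximum of $E_P$ over a weakly compact set of probabilities. Fix $t$ and choose
$P$ to maximize
\[
E_P\big[(Y^2_t-Y^1_t)^++K^2_T-K^2_t\big].
\]
Then $P$ maximizes the expectation of $(Y^2_t-Y^1_t)^+$, and $K^2$ is $P$-a.s.
constant on $[t,T]$. The classical comparison argument under this one measure
finishes the proof. We need neither the lemma just mentioned, nor an extended
space, a regularization, or any a priori estimate or existence theorem for
BSDEs. The proof covers every dimension and every integrability exponent
$\beta>1$. It also gives the version with additional RCLL terms,
\cite[Theorem 3.7]{HJPS2}.

Several ingredients have precedents. Soner, Touzi and Zhang
\cite[Corollary 4.4]{STZ} reduce comparison for second order BSDEs to the
classical case. They do so through a representation of the solution as an
essential supremum of classical solutions, obtained from their minimum
condition. Hu and Ji \cite{HJ} use the measures with $E_P[K_T]=0$ in their
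maximum principle; such measures correspond to the case $t=0$ of
Lemma~\ref{select}. Song \cite[Lemma 4.1]{Song26}, following his earlier work,
continues a volatility control after a given time so that the expected decrease
of $K$ is small, using an approximation theorem for decreasing
$G$-martingales. Lemma~\ref{classical} is a form of the classical
adjoint-process argument \cite{EPQ}. What we add is the joint maximization
above and its use for comparison.

Section 2 fixes the notation and lists the facts about $G$-expectation that we
use. Section 3 contains the proofs.

\section{Preliminaries}

The material in this section is standard; see \cite{Peng,DHP}. Let
$\Omega_t=C_0([0,t];\mathbb{R}^d)$, and regard functions on $\Omega_t$, $t\le T$,
as functions on $\Omega_T$. Let $B$ be the canonical process and
\[
G(A)=\frac12\sup_{\gamma\in\Sigma}\mathrm{tr}[\gamma A],
\]
where $\Sigma$ is a closed convex set of symmetric matrices. As in
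\cite{HJPS2}, $G$ is non-degenerate: there are constants
$0<\underline\sigma\le\bar\sigma$ with
$\underline\sigma^2I\le\gamma\le\bar\sigma^2I$ for all $\gamma\in\Sigma$.

Let $L_{ip}(\Omega_t)$ consist of the bounded Lipschitz functions of finitely
many $B_s$, $s\le t$. Its completion under $\hE[|\cdot|^p]^{1/p}$ is
$L^p_G(\Omega_t)$, a vector lattice containing $C_b(\Omega_t)$. The conditional
$G$-expectation $\hE_t:L^1_G(\Omega_T)\to L^1_G(\Omega_t)$ satisfies
\begin{equation}\label{tower}
\hE_t[X+\eta]=X+\hE_t[\eta],\qquad \hE[\hE_t[\eta]]=\hE[\eta]
\end{equation}
for $X\in L^1_G(\Omega_t)$ and $\eta\in L^1_G(\Omega_T)$. A process $K$ with
values in $L^1_G(\Omega_T)$ is a $G$-martingale if $\hE_s[K_t]=K_s$ for
$s\le t$. The words increasing and decreasing are meant in the weak sense.

\begin{theorem}[\cite{DHP,HP}]\label{rep}
There is a weakly compact set $\cP$ of Borel probability measures on $\Omega_T$
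such that $\hE[\eta]=\sup_{P\in\cP}E_P[\eta]$ for every
$\eta\in L^1_G(\Omega_T)$.
\end{theorem}

The same supremum defines $\hE$ for nonnegative Borel functions. A property
holds quasi-surely (q.s.) if it holds $P$-a.s. for every $P\in\cP$. We shall
use two familiar consequences of Theorem~\ref{rep}.

\begin{description}
\item[(P1)] For $\eta\in L^1_G(\Omega_T)$, the map $P\mapsto E_P[\eta]$ is
weakly continuous on $\cP$. Hence it attains its supremum.

\item[(P2)] Under each $P\in\cP$, with the usual augmentation $(\mathcal F_s)$
of the natural filtration, $B$ is a continuous martingale. The $G$-It\^o
integrals and the matrix $\langle B\rangle=(\langle B^i,B^j\rangle)$ agree
$P$-a.s. with their classical counterparts, and
\[
d\langle B\rangle_s=a_sds,\qquad \underline\sigma^2I\le a_s\le\bar\sigma^2I.
\]
\end{description}

For (P1), take $\eta_n\in L_{ip}(\Omega_T)$ with $\hE[|\eta_n-\eta|]\to0$. The
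continuous maps $P\mapsto E_P[\eta_n]$ then converge uniformly on $\cP$. In
(P2), the martingale property follows from
$\hE[\pm\zeta(B^i_s-B^i_r)]=0$ for $\zeta\in L_{ip}(\Omega_r)$, $r\le s$. The
integrals and the bracket are limits of the same elementary sums under $\hE$
and under $P$. Finally,
$\langle B\rangle_s-\langle B\rangle_r\in(s-r)\Sigma$ q.s. by
\cite[Corollary 3.5.8]{Peng}.

As usual, $M^p_G(0,T)$ and $H^p_G(0,T)$ are the completions of the adapted step
processes with values in $L_{ip}$ under the norms
$\hE[\int_0^T|\eta_s|^pds]^{1/p}$ and
$\hE[(\int_0^T|\eta_s|^2ds)^{p/2}]^{1/p}$. The space $S^p_G(0,T)$ is the
completion, under $\hE[\sup_s|\eta_s|^p]^{1/p}$, of the processes
$h(s,B_{t_1\wedge s},\dots,B_{t_n\wedge s})$ with $h$ bounded and Lipschitz.
Thus each $Y\in S^p_G(0,T)$ has q.s. continuous paths and
$Y_t\in L^p_G(\Omega_t)$.

With summation over repeated indices, the $G$-BSDE with data $(\xi,f,g)$ is
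\begin{align}
Y_t&=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg_{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s
\nonumber\\
&\quad-\int_t^TZ_sdB_s-(K_T-K_t).\label{bsde}
\end{align}
The assumptions on the data are those of \cite{HJPS2}.

\begin{description}
\item[(H1)] For some $\beta>1$, $\xi\in L^\beta_G(\Omega_T)$ and
$f(\cdot,y,z),\,g_{ij}(\cdot,y,z)\in M^\beta_G(0,T)$ for all
$(y,z)\in\mathbb R\times\mathbb R^d$.
\item[(H2)] For some constant $L$,
\[
|f(s,y,z)-f(s,y',z')|+\sum_{i,j}|g_{ij}(s,y,z)-g_{ij}(s,y',z')|
\le L(|y-y'|+|z-z'|).
\]
\end{description}

\begin{definition}\label{sol}
A solution is a triple $(Y,Z,K)$ satisfying (\ref{bsde}) such that, for some
$\alpha\in(1,\beta]$, $Y\in S^\alpha_G(0,T)$,
$Z\in H^\alpha_G(0,T;\mathbb R^d)$, and $K$ is a decreasing $G$-martingale with
$K_0=0$ and $K_T\in L^\alpha_G(\Omega_T)$.
\end{definition}

We write $g^1\ge g^2$ if the matrix $(g^1_{ij}-g^2_{ij})(s,\omega,y,z)$ is
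always nonnegative definite. For $d=1$ this is the ordinary inequality.

\section{Comparison theorem of $G$-BSDEs}

\subsection{Reduction to one probability measure}

\begin{lemma}\label{select}
Let $K$ be a decreasing $G$-martingale, $t\in[0,T]$ and $X\in L^1_G(\Omega_t)$.
Then there is $P\in\cP$ such that $E_P[X]=\hE[X]$ and $K$ is $P$-a.s. constant
on $[t,T]$.
\end{lemma}

\begin{proof}
By (\ref{tower}) and the martingale property, $\hE[X+K_T-K_t]=\hE[X]$. By (P1),
some $P\in\cP$ attains the left-hand side. Since $K_T\le K_t$,
\[
\hE[X]=E_P[X]+E_P[K_T-K_t]\le E_P[X]\le\hE[X].
\]
Both inequalities are therefore equalities. In particular $K_T=K_t$ $P$-a.s.,
and the decreasing process $K$ is constant in between.
\end{proof}

The next lemma belongs to classical stochastic calculus. We prove it because
the filtration under $P$ need not be Brownian.

\begin{lemma}\label{classical}
Fix $P\in\cP$, $t\in[0,T]$ and $C>0$. Let $y$ be an adapted RCLL process with
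$E_P[\sup_s|y_s|^\alpha]<\infty$ for some $\alpha>1$, and let $z$ be
progressively measurable with $\int_t^T|z_s|^2ds<\infty$ $P$-a.s. Suppose that
\begin{equation}\label{ineq}
dy_s=-C(|y_s|+|z_s|)ds+z_sdB_s+dA_s\quad\text{on }[t,T],
\end{equation}
with $A$ increasing. If $y_T\le0$ $P$-a.s., then $y_t\le0$ $P$-a.s.
\end{lemma}

\begin{proof}
For a number or a vector $x$, put $\sgn x=x/|x|$, with $\sgn0=0$. Let $\Gamma$
be the stochastic exponential given by
\[
d\Gamma_s=C\Gamma_s\big(\sgn(y_s)ds+\underline\sigma^{-2}\sgn(z_s)dB_s\big),
\qquad\Gamma_t=1.
\]
It is positive and continuous. Its coefficients and $a$ are bounded, so
$\sup_s\Gamma_s$ has moments of all orders. The product rule gives
\[
d(\Gamma_sy_s)=\Gamma_sdA_s
+C\Gamma_s\big(\underline\sigma^{-2}\langle a_s\sgn z_s,z_s\rangle-|z_s|\big)ds
+\Gamma_s\big(z_s+C\underline\sigma^{-2}y_s\sgn z_s\big)dB_s.
\]
The $ds$ term is nonnegative because $a_s\ge\underline\sigma^2I$, so $\Gamma y$
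is a local submartingale. It is dominated by
$\sup_s\Gamma_s\cdot\sup_s|y_s|$, which is integrable by H\"older's inequality.
Hence it is a submartingale, and
$y_t\le E_P[\Gamma_Ty_T\mid\mathcal F_t]\le0$.
\end{proof}

\subsection{Comparison of solutions}

The following is \cite[Theorem 3.6]{HJPS2}, stated for any dimension $d$.

\begin{theorem}\label{main}
For $l=1,2$, let $(Y^l,Z^l,K^l)$ solve (\ref{bsde}) with data
$(\xi^l,f^l,g^l)$ satisfying (H1) and (H2). If $\xi^1\ge\xi^2$, $f^1\ge f^2$
and $g^1\ge g^2$, then q.s. $Y^1_t\ge Y^2_t$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Put $y=Y^2-Y^1$ and $z=Z^2-Z^1$, and fix $t$. Lemma~\ref{select}, applied to
$K^2$ and $X=y_t^+$, gives $P\in\cP$ such that $E_P[y_t^+]=\hE[y_t^+]$ and
$K^2$ is $P$-a.s. constant on $[t,T]$. Under $P$, set
\[
F^l_s=f^l(s,Y^l_s,Z^l_s)+g^l_{ij}(s,Y^l_s,Z^l_s)a^{ij}_s.
\]
Since $a_s\ge0$, replacing $(f^2,g^2)$ by $(f^1,g^1)$ can only increase
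$F^2_s$. So (H2) and $|a^{ij}_s|\le\bar\sigma^2$ give
\[
F^2_s-F^1_s\le C(|y_s|+|z_s|),\qquad C=L(1+\bar\sigma^2).
\]
Subtracting the two equations on $[t,T]$, where $dK^2=0$, we obtain
(\ref{ineq}) with
\begin{equation}\label{A}
dA_s=\big[C(|y_s|+|z_s|)-(F^2_s-F^1_s)\big]ds-dK^1_s\ge0.
\end{equation}
As $y_T=\xi^2-\xi^1\le0$, Lemma~\ref{classical} yields $y_t\le0$ $P$-a.s.
Therefore $\hE[y_t^+]=E_P[y_t^+]=0$, that is, $y_t\le0$ q.s. By continuity of
the paths, this holds for all $t$ simultaneously.
\end{proof}

We turn to \cite[Theorem 3.7]{HJPS2}, where RCLL terms are added to the
equations. Then $Y^l_t$ may fail to lie in $L^1_G(\Omega_t)$, so we do not
assume that it does. The statement below allows both $Y^l\in S^\alpha_G(0,T)$
and $Y^l+V^l\in S^\alpha_G(0,T)$ with $V^l$ adapted and
$\hE[\sup_t|V^l_t|^\beta]<\infty$. The extra step in the proof is the known
argument that weakly compact sets representing the same expectation have the
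same polar sets; compare \cite[Remark 2.7]{Song10}.

\begin{theorem}\label{withV}
Let the data be as in Theorem~\ref{main}, and let $V^1,V^2$ be RCLL processes
with $V^1-V^2$ increasing. Suppose that $(Y^l,Z^l,K^l)$ satisfies (\ref{bsde})
with data $(\xi^l,f^l,g^l)$ and with $V^l_T-V^l_t$ added to the right-hand
side. Assume that $Z^l$ and $K^l$ are as in Definition~\ref{sol}, that $Y^l$ is
RCLL with $Y^l_t$ a Borel function on $\Omega_t$, and that
$\hE[\sup_t|Y^l_t|^\alpha]<\infty$ for some $\alpha>1$. Then q.s.
$Y^1_t\ge Y^2_t$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Fix $t$, put $y=Y^2-Y^1$, and let
$\cP'=\{P\in\cP:E_P[K^2_T-K^2_t]=0\}$, which is compact by (P1). Under each
$P\in\cP'$ the preceding computation applies, with $d(V^1-V^2)\ge0$ added to
(\ref{A}). Thus $P(y_t>0)=0$ for all $P\in\cP'$.

Suppose that $Q(y_t>0)>0$ for some $Q\in\cP$. Choose a compact set
$D\subset\{y_t>0\}\subset\Omega_t$ with $Q(D)>0$, and put
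$\varphi_n=(1-n\,\mathrm{dist}(\cdot,D))^+\in C_b(\Omega_t)$. The sets
\[
\{P\in\cP':E_P[\varphi_n]\ge Q(D)\},\qquad n\ge1,
\]
are compact and decreasing. They are nonempty by Lemma~\ref{select}, since
$\hE[\varphi_n]\ge Q(D)$. A measure $P$ in their intersection has
$P(D)=\lim_nE_P[\varphi_n]\ge Q(D)>0$, a contradiction. Hence $y_t\le0$ q.s.
for each $t\in[0,T]$, and right-continuity completes the proof.
\end{proof}

\begin{remark}
Of $K^1$ we used only that it decreases. The martingale property of $K^2$ was
used only in the first line of the proof of Lemma~\ref{select}.
\end{remark}

Finally, we show why $P$ is chosen after $t$, and why $K^2$ is required to be
constant only on $[t,T]$.

\begin{example}
Let $d=1$ and $\Sigma=[\underline\sigma^2,\bar\sigma^2]$ with
$\underline\sigma<\bar\sigma$. Consider the decreasing $G$-martingale
$K_s=\langle B\rangle_s-\bar\sigma^2s$. By L\'evy's theorem, the only $P\in\cP$
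with $K_T=0$ a.s. is the Wiener measure of variance $\bar\sigma^2$. For $t>0$
it gives no mass to the event $\{\langle B\rangle_t<\bar\sigma^2t\}$, although
$\hE[\bar\sigma^2t-\langle B\rangle_t]=(\bar\sigma^2-\underline\sigma^2)t>0$.
So the measures that annihilate $K$ on all of $[0,T]$ do not suffice to verify
a quasi-sure inequality at time $t$.
\end{example}

\end{document}
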